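# An Optimal Randomized Algorithm for the Largest Empty Rectangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ points in an axis-parallel box, an *empty rectangle* is an axis-parallel rectangle in the box whose interior avoids the points. Finding one of maximum area is a basic problem of computational geometry, studied since the early 1980s.

The fastest algorithm so far, due to Chan (2021), takes $O(n\,2^{O(\log^* n)}\log n)$ expected time. It improved the $O(n\log^2 n)$ bound of Aggarwal and Suri from 1987.

We give an optimal algorithm that runs in $O(n\log n)$ time with high probability. It obtains a threshold area by random sampling, and uses a new deterministic test to discard the candidates that fail to beat it. The same technique shows that only $O(n\log n)$ empty rectangles can have maximum area, improving a bound of Dumitrescu and Jiang.

## 1 Introduction

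Let $P$ be a set of $n\ge2$ points in the interior of an axis-parallel box. An *empty rectangle* is an open axis-parallel rectangle that lies in the box and contains no point of $P$. The *largest empty rectangle problem* asks for one of maximum area.

The problem models tasks such as cutting the largest flawless piece from a sheet with point defects. When the box is the unit square, the maximum area is the *dispersion* of $P$, a standard measure of how evenly the points are spread. We study the exact problem and allow points to share coordinates.

It suffices to inspect the empty rectangles that are maximal under inclusion. This takes $O(n^2)$ time, and there can be $\Omega(n^2)$ of them (Naamad, Lee, and Hsu [16]). In 1986, Chazelle, Drysdale, and Lee [7] avoided the enumeration and obtained $O(n\log^3 n)$ time. A year later, Aggarwal and Suri [2] reached $O(n\log^2 n)$ by matrix searching. For maximizing the perimeter they achieved $O(n\log n)$.

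The bound for the area stood for over thirty years, until Chan [6] gave a randomized algorithm with expected time $O(n\,2^{O(\log^* n)}\log n)$, where $\log^*$ is the iterated logarithm. To our knowledge this is the best previous result. It left open whether the $\Omega(n\log n)$ lower bound [14] can be attained. We show that it can.

**Theorem 1.** *A largest empty rectangle among $n$ points can be found in $O(n\log n)$ time, with high probability and in expectation, using $O(n)$ space.*

The algorithm runs on the real RAM and its output is always correct. Randomness affects only the running time, which never exceeds $O(n\log^2 n)$. We leave open whether $O(n\log n)$ is possible deterministically.

Our plan comes from Dallant, Haagensen, Jacob, Kozma, and Wild [10], who removed a $\log^* n$ factor from the time needed to find a strict saddlepoint of a matrix. (Dallant [9] has since matched their bound deterministically.) They obtain a *pivot* from random samples and discard in linear time what the pivot rules out. Once the input has shrunk by a logarithmic factor, an older algorithm finishes the job. We apply this plan to a collection of matrices of areas, with $O(n\log^2 n)$ rows and columns in total.

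The reduction to two nested families of intervals, and the use of hyperbolas to compare areas with a threshold, are taken from Chan [6], who builds on [2, 7]. Sampling to pass from a threshold test to an optimum also has a long history [5, 8]. Our main contribution is the discarding step. It compares every matrix with the pivot in $O(n\log n)$ total time, which is too little to read all their rows and columns.

We describe the algorithm in § 2 and the discarding step in §§ 3, 4. In § 6 we verify that the lower bound applies to randomized algorithms such as ours.

In § 5 we draw further consequences. One of them improves the bound $O(n\,2^{\alpha(n)}\log n)$ of Dumitrescu and Jiang [11], where $\alpha$ is the inverse Ackermann function.

**Theorem 2.** *For every set of $n$ points, the number of empty rectangles of maximum area is $O(n\log n)$.*

## 2 The overall algorithm

We first express the problem in terms of matrices. A *nested family* is a finite set of open intervals, any two of which are disjoint or nested. Each interval $a$ has a *height* $h_a\ge0$, and $a\subsetneq a'$ implies $h_a>h_{a'}$. Containment makes the family a forest.

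An *instance* consists of two nested families, the *rows* $A$ and the *columns* $B$, together with a list of all their endpoints sorted by coordinate. Ties are broken so that the endpoints of each family form the balanced sequence of parentheses that describes its forest. The *size* of the instance is $N=|A|+|B|$.

We write $a^-,a^+$ for the endpoints of $a$, and $\prec$ for the order of the list. A row $a$ *crosses* a column $b$ if
$$a^-\prec b^-\prec a^+\prec b^+ .$$
Let $u_a$ be the coordinate of $a^+$ and $v_b$ the coordinate of $b^-$. The *entry* of a crossing pair is
$$M(a,b)=(u_a-v_b)(h_a+h_b).$$
Negating the coordinates, reversing the list and exchanging the two families preserves crossings and entries. We use this *mirror symmetry* to transfer statements from columns to rows.

The following reduction is essentially that of [6, 7].

**Lemma 3.** *In $O(n\log n)$ time and $O(n)$ space we can generate, one at a time, $O(n\log n)$ empty rectangles, called* simple candidates*, and a collection of instances, such that:*

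1. *Each positive entry is the area of an empty rectangle associated with its crossing pair.*
2. *Each largest empty rectangle is a simple candidate or is associated with a crossing pair. Some simple candidate has positive area.*
3. *The sizes of the instances satisfy $N\le6n$, $\sum N=O(n\log n)$, and $\sum N^2=O(n^2)$.*

*Proof.* Sort $P$ by $x$-coordinate and split the box recursively into horizontal strips. Consider a strip with $m$ points in its interior. If $m=0$, the strip is a simple candidate, of positive area. Otherwise, split it by the horizontal line through a point of median $y$-coordinate. This takes $O(m)$ time, including passing on the sorted lists. The strips at depth $d$ have at most $n/2^d$ points each and at most $n$ together. Every empty rectangle lies in a strip with $m=0$, or lies in some strip and meets its splitting line.

Fix a strip with $m\ge1$ and let its line be $y=0$. For an open interval $I$ in the $x$-range of the box, let $\operatorname{up}(I)$ be the least $y\ge0$ of a point of the strip with $x$-coordinate in $I$. If there is none, use the top of the strip. Define the distance $\operatorname{down}(I)\ge0$ symmetrically, so points on the line count for both. The rectangle
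$$R(I)=I\times(-\operatorname{down}(I),\operatorname{up}(I))$$
contains no point. It contains every empty rectangle in the strip that meets the line and has $x$-range $I$.

Call $I$ an *upper interval*, of height $\operatorname{up}(I)$, if every strictly larger interval has a smaller value of $\operatorname{up}$. Every interval lies in an upper interval with the same value. If two upper intervals intersect, their union has the value of one of them, and so equals it. The upper intervals thus form a nested family.

Its forest is a Cartesian tree: the root is the whole $x$-range, and the children of $I$ arise by cutting $I$ at the points that attain $\operatorname{up}(I)$. It has at most $2m+1$ nodes and is built in $O(m)$ time by the usual stack scan [12]. *Lower intervals* are defined in the same way from $\operatorname{down}$.

We merge the two lists of endpoints and create two instances, one with the upper intervals as rows and one with the lower intervals as rows. Each has size at most $6m$, which gives (3). We also make $R(I)$ a simple candidate for every upper or lower interval $I$. These are computed in $O(m)$ time by assigning each point to the smallest interval of each family that contains its $x$-coordinate, and taking minima bottom-up.

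With an upper interval $a$ and a lower interval $b$ we associate the rectangle $(a\cap b)\times(-h_b,h_a)$. It lies in $R(a\cap b)$. If the pair crosses in either instance, its entry is the area of this rectangle. This gives (1).

For (2), let $R$ be a largest empty rectangle that lies in the strip and meets the line, and let $I$ be its $x$-range. Choose an upper interval $a\supseteq I$ of height $\operatorname{up}(I)$ and a lower interval $b\supseteq I$ of height $\operatorname{down}(I)$. Their rectangle contains $R$. If $a\subseteq b$, that rectangle lies in $R(a)$, and if $b\subseteq a$, it lies in $R(b)$. Otherwise the pair crosses in one of the two instances. Since $R$ is largest, it equals the empty rectangle that contains it. ∎

A *chain* is a set of intervals that forms a downward path in its forest. A *block* is a product $S\times T$ of a chain of rows and a chain of columns in which all pairs cross. Its *size* is $|S|+|T|$, and its *value* is its largest entry.

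For rows $a\subsetneq a'$ and columns $b\supsetneq b'$ of a block, expanding the products gives
$$
\begin{aligned}
&M(a,b)+M(a',b')-M(a,b')-M(a',b)\\
&\qquad=(u_{a'}-u_a)(h_{b'}-h_b)+(v_{b'}-v_b)(h_a-h_{a'})\ \ge\ 0 .
\end{aligned}\tag{1}
$$
A block is therefore an inverse Monge matrix, if rows are ordered outwards and columns inwards. The algorithm of Aggarwal, Klawe, Moran, Shor, and Wilber [1] finds all row maxima of a $p\times q$ inverse Monge matrix in $O(p+q)$ time, given constant-time access to entries. We write $\mathrm{Value}(K)$ for the largest entry of a block or submatrix of a block $K$, computed in this way.

Assume for the moment the following proposition, which is proved in §§ 3, 4.

**Proposition 4.** *The crossing pairs of an instance of size $N$ can be partitioned into $O(N)$ blocks of total size $O(N\log N)$. A deterministic procedure lists these blocks in $O(N)$ time and space, and the rows and columns of the current block can be read in time proportional to its size.*

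*Given $r>0$, the procedure can also decide for each block whether its value exceeds $r$, and if so report an entry larger than $r$, still in $O(N)$ total time. The partition does not depend on $r$.*

We denote this test by $\mathrm{Exceeds}(K,r)$. Evaluating every block would take $O(n\log^2 n)$ time. The algorithm in Figure 1 evaluates a sample, takes the best value seen as the pivot, and then evaluates only the blocks that beat the pivot. Large blocks are sampled more often, since they are more costly to leave undiscarded.

```
LargestRectangle(P):
    // Phase 1: find a pivot
1   r ← largest area of a simple candidate
2   for each block K of each instance
3       with probability size(K)/(6n):  r ← max{r, Value(K)}

    // Phase 2: discard, and search what remains
4   best ← r
5   for each block K of each instance
6       if Exceeds(K, r):  best ← max{best, Value(K)}
7   return a rectangle that attained best
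```
**Figure 1.** Finding a largest empty rectangle. The random choices in Line 3 are independent.

**Theorem 5.** *$\mathrm{LargestRectangle}$ returns a largest empty rectangle. For every $\lambda>0$, it takes $O(n(\log n+\lambda))$ time with probability at least $1-2e^{-\lambda}$.*

*Proof.* The pivot $r$ is positive and is the area of an empty rectangle. Phase 2 evaluates every block of larger value, so correctness follows from Lemma 3. Apart from the calls to Value in Lines 3 and 6, the time is $O(n\log n)$.

Let the blocks have sizes $z_1,z_2,\ldots$, and put $p_j=z_j/(6n)\le1$. Let $Y_j=p_j$ if block $j$ is sampled and $Y_j=0$ otherwise. Line 3 takes $O(n\sum_jY_j)$ time. The blocks of an instance of size $N$ contribute $O(N^2\log N)$ to $\sum_jz_j^2$, so
$$\mu:=\mathbb E\sum_jY_j=\frac{\sum_jz_j^2}{36n^2}=O(\log n).$$
As $Y_j\in[0,1]$, we have $\mathbb E\,e^{Y_j}\le e^{(e-1)\mathbb EY_j}$. By independence and Markov's inequality, $\sum_jY_j\le(e-1)\mu+\lambda$ except with probability $e^{-\lambda}$.

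For Line 6, fix an order of the blocks by decreasing value. The blocks that exceed $r$ form a prefix of this order, and none of them was sampled. If their total size is at least $6n\lambda$, then the shortest prefix of total size at least $6n\lambda$ has no sampled block. This prefix is fixed in advance, so the probability of that event is at most $\prod(1-p_j)\le e^{-\lambda}$, with the product taken over the prefix. ∎

Taking $\lambda=c\ln n$ for any constant $c$ gives the high-probability bound of Theorem 1, and integrating the tail gives the expectation. The instances are generated anew in each phase, so the space is $O(n)$.

## 3 Finding the blocks

We contract the two forests by deleting leaves and merging parents with only children, in the manner of Miller and Reif [15]. Two columns are merged when they are crossed by nearly the same rows, and the few exceptions are output as blocks. Partitions into bicliques arise similarly from contraction sequences in the theory of twin-width [4].

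We maintain a family of row *bundles* and a family of column bundles. A bundle is a set of original intervals, initially a singleton. It has two endpoints in the list, and the endpoints of each family remain a balanced sequence of parentheses. Only the order of these endpoints matters, and it defines containment and crossing for bundles. Thus $S$ crosses $T$ exactly when $S$ contains $T^-$ but not $T^+$.

The *zone* of a bundle is the part of the list that is inside it and outside its children. The zones of one family are disjoint and contain only endpoints of the other family. A *gap* is a position between two consecutive endpoints.

There are two operations on a column bundle $T$. Those on row bundles are their mirror images.

- **Delete.** If $T$ has no child, output $S\times T$ for every row bundle $S$ that crosses $T$, and remove $T$.
- **Merge.** Suppose that $T$ has exactly one child $T'$. For every $S$ that crosses exactly one of $T,T'$, output the product of $S$ with that one. Replace $T$ and $T'$ by the bundle $T\cup T'$. Its right endpoint takes the place of $T'^+$. Its left endpoint goes into a gap between $T^-$ and $T'^-$ that is contained in the fewest row bundles.

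**Lemma 6.** *A row bundle crosses the merged bundle if and only if it crossed both $T$ and $T'$. In both operations, the row bundle of each output has an endpoint in the zone of $T$.*

*Proof.* Let $g$ be the chosen gap. Suppose that $S$ contains $g$ and has an endpoint between $T^-$ and $T'^-$. The gap just outside that endpoint also lies between $T^-$ and $T'^-$. The only row bundles containing it are proper ancestors of $S$, and these all contain $g$. This contradicts the choice of $g$.

Hence $S$ contains $g$ if and only if it contains both $T^-$ and $T'^-$. So $S$ crosses the new bundle exactly when it contains both old left endpoints and $S^+\prec T'^+$. This is the condition for crossing both $T$ and $T'$.

In a deletion, any $S$ that crosses $T$ has $S^+$ in the zone. In a merge, any $S$ with no endpoint in the zone crosses both bundles or neither. ∎

The operations are performed in rounds (Figure 2). Each bundle records its history in a binary *merge tree*, whose leaves are its members in nesting order. It also stores its cardinality and its outermost and innermost members.

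```
FindBlocks(A, B):
1   while both families of bundles are nonempty
2       F ← a family with the larger number of bundles
3       E ← bundles of F with at most one child
            and at most 7 endpoints in their zone
4       greedily choose a maximal subset of E in which
            no bundle is the only child of another
5       for each chosen bundle T
6           if T has no child: Delete(T)  else: Merge(T)
```
**Figure 2.** Listing the blocks of an instance.

**Lemma 7.** *Every bundle is a chain, and the outputs are blocks that partition the crossing pairs. Round $i$ takes $O(N(23/24)^i)$ time and outputs $O(N(23/24)^i)$ blocks, whose bundles have merge trees of depth less than $i$. The total size of all blocks is $O(N\log N)$.*

*Proof.* Both operations preserve the following invariant. Each bundle is a chain, and if $T'$ is a child of $T$, then the outermost member of $T'$ is an original child of the innermost member of $T$.

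By Lemma 6, they also preserve a second invariant. The outputs so far, together with the products $S\times T$ of currently crossing bundles, partition the original crossing pairs. At the end no bundles cross, which proves the first claim.

Consider a round in which $F$ has $k$ bundles. At least $k/2$ of them have at most one child. The other family has at most $2k$ endpoints, so at most $k/4$ zones contain eight or more. Thus $|E|\ge k/4$. In Line 4 each bundle conflicts with at most two others, so at least $k/12$ are chosen. Each operation reduces the number of bundles by one, and there were at most $2k$. The number of bundles therefore falls by a factor of at least $24/23$.

At the start of a round we compute the forests and zones and number the endpoints in list order. The chosen operations involve disjoint sets of bundles and do not change one another's zones. Using the numbering, each takes constant time and outputs at most seven blocks. Every bundle is merged at most once per round, which bounds the depth of the merge trees.

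In one round, a bundle of $F$ occurs in at most seven blocks. A bundle of the other family occurs in at most two, one for each endpoint. The blocks of a round thus have total size at most $7N$, and there are $O(\log N)$ rounds. ∎

For a chain $S$ of rows, let $U(S)=[\min_{a\in S}u_a,\ \max_{a\in S}u_a]$. For a chain $T$ of columns, define $V(T)$ in the same way from the numbers $v_b$. The next property is what makes a linear-time test possible.

**Lemma 8.** *Suppose that two different output blocks $S\times T$ and $\tilde S\times\tilde T$ share a column. Then one of $T,\tilde T$ contains the other, and one of the intervals $U(S),U(\tilde S)$ ends no later than the other begins.*

*Proof.* Bundles only grow by merging, so two bundles with a common member $b$ are nested. Since the blocks are disjoint and share column $b$, the sets $S$ and $\tilde S$ are disjoint. All their members contain $b^-$, and so lie on one root-to-leaf path of the row forest. Thus $S$ and $\tilde S$ are disjoint subpaths of this path, and all members of one contain all members of the other. ∎

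## 4 Testing a pivot

Fix $r>0$. The idea is to trim each block to the rows and columns that could witness an entry larger than $r$, and to evaluate only the trimmed block. A column may belong to many blocks, but we will see that it can lie in the interior of a trimmed block only once.

For a column $b$, define
$$f_b(x)=\frac r{x-v_b}-h_b\quad\text{for }x>v_b,\qquad f_b(x)=+\infty\quad\text{otherwise}.$$
For every crossing pair,
$$M(a,b)>r\iff h_a>f_b(u_a),\qquad M(a,b)=r\iff h_a=f_b(u_a).\tag{2}$$

We order the columns of a bundle from outermost to innermost. If $b$ comes before $b'$, then $v_b\le v_{b'}$ and $h_b<h_{b'}$. Let $c(b,b')\ge v_{b'}$ be the larger root of
$$(x-v_b)(x-v_{b'})=\frac{r\,(v_{b'}-v_b)}{h_{b'}-h_b}.$$

**Lemma 9.** *If $b$ comes before $b'$, then $f_{b'}(x)<f_b(x)$ if and only if $x>c(b,b')$. For $x>v_{b'}$, the two values are equal if and only if $x=c(b,b')$.*

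*Proof.* For $x\le v_{b'}$ we have $f_{b'}(x)=+\infty$ and $x\le c(b,b')$. For $x>v_{b'}$,
$$f_{b'}(x)-f_b(x)=\frac{r\,(v_{b'}-v_b)}{(x-v_b)(x-v_{b'})}-(h_{b'}-h_b),$$
and the denominator is positive and strictly increasing in $x$. ∎

The *owner* of $x$ in a bundle $T$ is the first $b\in T$ that minimizes $f_b(x)$. By Lemma 9, the owner moves inwards, or stays the same, as $x$ increases. The *envelope* of $T$ is the ordered list of members that own some $x$. We will repeatedly use a direct consequence of the definition:

> (∗) If $b\in T\subseteq\tilde T$ and $b$ owns $x$ in $\tilde T$, then $b$ owns $x$ in $T$.

Owners and envelopes of row bundles are defined by mirror symmetry, from the functions $r/(u_a-x)-h_a$ for $x<u_a$.

We run FindBlocks, maintain the envelopes of the current bundles, and apply the test in Figure 3 to each block at the moment it is output.

```
Exceeds(S × T, r):
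1   T* ← the part of the envelope of T between the owners
         of the two ends of U(S), inclusive
2   S* ← the part of the envelope of S between the owners
         of the two ends of V(T), inclusive
3   return whether Value(S* × T*) > r
```
**Figure 3.** Comparing a block with the pivot.

### 4.1 Correctness and running time

The envelopes are maintained by standard means, with the junction of each merge stored in the merge tree as in [17].

**Lemma 10.** *The envelopes of all current bundles can be maintained as doubly linked lists in $O(N)$ total time. The owner of any $x$ can be found in time $O(1+d)$, where $d$ is the depth of the bundle's merge tree.*

*Proof.* We keep the invariant that the list $b_1,\ldots,b_k$ of a bundle contains all owners, and that the numbers $c_j=c(b_j,b_{j+1})$ are strictly increasing. Put $c_0=-\infty$ and $c_k=+\infty$. For $c_{j-1}<x\le c_j$, Lemma 9 gives
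$$f_{b_1}(x)>\cdots>f_{b_j}(x)\le\cdots\le f_{b_k}(x).$$
So $b_j$ owns exactly these $x$, and the list is the envelope.

When $T$ is merged with its child $T'$, concatenate their lists. By (∗), the result contains all owners of $T\cup T'$. As long as there are consecutive $b,b',b''$ with $c(b,b')\ge c(b',b'')$, remove $b'$. It owns nothing, since any $x$ it owns would satisfy $c(b,b')<x\le c(b',b'')$.

Such a triple can occur only across the junction of the two lists. The time is therefore $O(1)$ plus the number of removals, and each column is removed at most once overall. The first and last elements are never removed, so both parts remain nonempty.

At the new root of the merge tree, store $c=c(b,b')$ for the final pair $b,b'$ at the junction. If $x\le c$, its owner lies in $T$, and otherwise it lies in $T'$. By (∗), it is also the owner of $x$ in that part. We can thus find it by descending the merge tree. ∎

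**Lemma 11.** *The block $S\times T$ has an entry larger than $r$ if and only if $S^*\times T^*$ has one.*

*Proof.* Suppose that $M(a,b)>r$ with $a\in S$ and $b\in T$. Let $b^*$ be the owner of $u_a$ in $T$. Then $f_{b^*}(u_a)\le f_b(u_a)<h_a$, so $M(a,b^*)>r$ by (2). Since $u_a\in U(S)$ and owners are monotone, $b^*\in T^*$.

Now let $a^*$ be the owner of $v_{b^*}$ in $S$. The mirror image of the same argument gives $a^*\in S^*$ and $M(a^*,b^*)>r$. The converse is immediate. ∎

**Lemma 12.** *The sum of $|S^*|+|T^*|$ over all blocks is $O(N)$.*

*Proof.* Call a column *interior* to a block if it belongs to $T^*$ but is neither its first nor its last element. Such a column owns some $x$ in $T$. By monotonicity, every $x$ that it owns lies strictly between the ends of $U(S)$.

Suppose that $b$ is interior to two blocks $S\times T$ and $\tilde S\times\tilde T$. By Lemma 8 we may assume $T\subseteq\tilde T$. Take an $x$ that $b$ owns in $\tilde T$. By (∗), it also owns $x$ in $T$. Then $x$ lies in the interiors of both $U(S)$ and $U(\tilde S)$, contradicting Lemma 8.

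Each column is thus interior at most once, and by symmetry so is each row. Every trimmed block has at most four other rows and columns, and there are $O(N)$ blocks. ∎

*Proof of Proposition 4.* Lemma 7 gives the partition and the time to list it. The members of a block are read from its two merge trees. The test is correct by Lemma 11.

A test in round $i$ makes four searches for owners, each taking $O(i)$ time. Together the searches cost
$$\sum_{i\ge1}O\big(i\,N(23/24)^i\big)=O(N).$$
Copying $S^*$ and $T^*$ into arrays and computing $\mathrm{Value}(S^*\times T^*)$ takes $O(|S^*|+|T^*|)$ time, which sums to $O(N)$ by Lemma 12. Maintaining the envelopes takes $O(N)$ time by Lemma 10. ∎

This completes the proof of Theorem 1.

## 5 Counting and further remarks

**Counting the largest rectangles.** We now prove Theorem 2. Let $r$ be the maximum area, so that no entry exceeds $r$. Call an entry *tight* if it equals $r$. A row or column is tight in a block if it has a tight entry there. By Lemma 3, it suffices to show that an instance of size $N$ has $O(N)$ tight entries.

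First consider one block, with rows $a\subsetneq a'$ and columns $b\supsetneq b'$. Suppose that $M(a,b')$ and $M(a',b)$ are both tight. Then the left side of (1) is at most zero, which forces $u_a=u_{a'}$. As $h_a>h_{a'}$, we get $M(a,b)>M(a',b)=r$, a contradiction. The tight entries of a block therefore form a sequence that is monotone in both indices. Their number is at most the number of tight rows plus the number of tight columns.

Call a tight column of a block a *middle* column if it is neither the first nor the last tight one. We claim that each column $b$ is a middle column of at most three blocks.

Among such blocks, choose $S\times T$ with $T$ smallest. It has tight entries $(a_0,b_0)$ and $(a_1,b_1)$, where $b_0$ comes before $b$ and $b_1$ comes after $b$. Let $\tilde S\times\tilde T$ be another such block, with a tight entry $(\tilde a,b)$. By Lemma 8, $T\subseteq\tilde T$.

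By (2), the column of a tight entry in row $a$ attains the minimum of the functions $f$ at $u_a$ over the columns of its block, and this minimum is finite. Applying Lemma 9 to the three tight entries gives
$$u_{a_0}\le c(b_0,b)\le u_{\tilde a}\le c(b,b_1)\le u_{a_1}.$$
So $u_{\tilde a}\in U(S)$, and by Lemma 8 it is one of the two ends of $U(S)$. The value $u_{\tilde a}$ determines $h_{\tilde a}=f_b(u_{\tilde a})$. The rows crossing $b$ are nested and so have distinct heights. There are thus at most two choices of $\tilde a$, and each determines its block. This proves the claim.

Each of the $O(N)$ blocks has at most two tight columns that are not middle columns. Summed over all blocks, the number of tight columns is therefore $O(N)$. The same holds for rows, and Theorem 2 follows. ∎

**Deterministic decision.** Lemma 3 and Proposition 4 use no randomness. Given $r>0$, they decide in $O(n\log n)$ worst-case time whether some empty rectangle has area larger than $r$.

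**Rectangles that meet a line.** Chan [6] solves the following subproblem in $O(n\,2^{O(\log^* n)})$ expected time. Our test, combined with sampling in the style of [5, 8], makes this linear.

**Theorem 13.** *Given $n$ points sorted by $x$-coordinate and a horizontal line through the interior of the box, a largest empty rectangle that meets the line can be found in $O(n)$ expected time.*

*Proof.* Apply the construction of Lemma 3 to the box and this line, without recursion. Let $r_0>0$ be the largest area of a simple candidate. It remains to find, in each of two instances, the maximum of $r_0$ and all entries.

For an instance of size $N\le1$, return $r_0$. Otherwise keep each interval independently with probability $1/2$, and let $r$ be the recursively computed answer for the sample. Return to the full instance. While Proposition 4 finds an entry $M(a,b)>r$, scan row $a$ and column $b$, record their largest entry, and remove both. The answer is the maximum of $r$ and the recorded entries. Each iteration takes $O(N)$ time.

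To bound the number of iterations, order the crossing pairs by decreasing entry and greedily select pairs $e_1,e_2,\ldots$ that share no interval. Each survives in the sample independently with probability $1/4$. Let $J$ be the number of selected pairs before the first survivor, or the number of all selected pairs if none survives. Then $\mathbb EJ\le3$.

Every pair with entry larger than $r$ uses an interval of one of $e_1,\ldots,e_J$. The loop therefore runs at most $2J$ times. The expected size halves with each level of recursion, so the expected total time is $O(N)$. ∎

**Square roots.** The roots $c(b,b')$ are only compared with each other and with input coordinates. By repeated squaring, each comparison reduces to a constant number of arithmetic operations and sign tests. The algorithm thus needs no square root operation.

## 6 Lower bound against Las Vegas algorithms

The $\Omega(n\log n)$ bound is known for deterministic algorithms [14]. For completeness we give the standard argument, based on the maximum gap problem [13], in a form that covers randomized algorithms that never err.

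We use the following fact from Ben-Or [3]. In an algebraic computation tree with $n$ real inputs, the set of inputs that follow a given path of length $d$ has at most $2^{O(n+d)}$ connected components.

**Theorem 14.** *Every randomized algebraic computation tree that always computes the largest area of an empty rectangle correctly takes $\Omega(n\log n)$ expected steps on some set of $n$ points.*

*Proof.* Let $q=1+1/(2n+2)$ and $L=q^{n+1}<2$. Given $x_1,\ldots,x_n\in(1,L)$, place the points $(x_i,1/x_i)$ in the box $[0,L]\times[0,1]$.

An empty rectangle of area greater than $1$ has width greater than $1$ and height greater than $1/L$. Its left side is thus at $x<L-1<1$, and its bottom side is at $y<1-1/L<1/L$. Extending it to the two axes keeps it empty.

A rectangle $(0,\xi)\times(0,\eta)$ is empty exactly when no $x_i$ lies in $(1/\eta,\xi)$. The maximum area is therefore the largest ratio of consecutive numbers in the sorted sequence of $1,x_1,\ldots,x_n,L$. The $n+1$ ratios have product $q^{n+1}$. So the maximum area is at most $q$ if and only if $(x_1,\ldots,x_n)$ is a permutation of $(q,\ldots,q^n)$.

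Fix the random choices of the algorithm. With $O(n)$ further steps, the resulting tree decides membership in this set of $n!$ isolated points. By Ben-Or's bound, at most $2^{O(n+d)}$ of these points are accepted within $d$ steps. For $d=\gamma n\log n$, with a small enough constant $\gamma>0$ and large $n$, this is fewer than half of them.

The average number of steps over the $n!$ inputs is thus $\Omega(n\log n)$, for every fixing of the random choices. Averaging over these choices proves the theorem. ∎
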